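\documentclass{elsarticle}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemat}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short proof that property $F\ell_q$ implies property $F\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A group has property $F\ell_p$ when each of its affine isometric actions on $\ell_p(\mathbb{N})$ fixes a point. Czuro\'{n} and, independently, Lavy and Olivier showed that $F\ell_q$ implies $F\ell_p$ for $1<p<q<\infty$, $p\neq 2$. The existing proofs analyse the orbits of the underlying permutation action.

We give a proof that needs no such analysis. The substitution $t\mapsto (2^{-kp/q}\sin 2^k t)_{k\in\mathbb{Z}}$ turns a cocycle $b$ in $\ell_p$ which is trivial in $\ell_q$ into a cocycle $c$ in $\ell_q$ with $\|c(g)\|_q^q$ comparable to $\|b(g)\|_p^p$. Since $c$ is bounded, so is $b$.
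\end{abstract}
\begin{keyword}
property $F\ell_p$, affine isometric action, bounded cocycle, snowflake embedding.
\end{keyword}
\maketitle

\section{Introduction}

By the Delorme--Guichardet theorem, a countable group has Kazhdan's property $(T)$ exactly when all its affine isometric actions on Hilbert spaces have fixed points. Bader, Furman, Gelander and Monod \cite{BFGM} began the systematic study of the analogous property $FB$ for other Banach spaces $B$. This note concerns the real sequence spaces $\ell_p=\ell_p(\mathbb{N})$. Its purpose is to give a short proof of the following theorem, which Czuro\'{n} \cite{Cz} obtained for countable groups.

\begin{thm}\label{main}
Let $1<p<q<\infty$ and $p\neq 2$. A discrete group with property $F\ell_q$ has property $F\ell_p$.
\end{thm}

Consequently the exponents $p\in(1,\infty)$ for which a given group has $F\ell_p$ form an interval, possibly empty and possibly with the point $2$ removed. The corresponding question for $L_p$ spaces was asked by Chatterji, Dru\c{t}u and Haglund \cite{CDH} and settled by Marrakchi and de la Salle \cite{MS}.

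We know of three earlier routes to Theorem~\ref{main}. Czuro\'{n} uses the finite generation of groups with $F\ell_q$ \cite{BO} to turn finite orbits in $\mathbb{N}$ into graphs. He then argues in two cases, according to whether these graphs are expanders, and applies Matou\v{s}ek's Poincar\'{e} inequality \cite{Mat} when they are. Lavy and Olivier \cite{LO} proved the result independently, for second countable locally compact groups and complex scalars. They treat finite and infinite orbits separately and rely on the absence of almost invariant vectors. The shortest route is through the theorem of Marrakchi and de la Salle on formal coboundaries \cite{MS}, which applies to a fixed representation on any $\sigma$-finite measure space. For $\ell_p$, its proof again separates finite from infinite orbits. On each finite orbit it subtracts an average, and then bounds from below the distance between the constants and the image of a mean-zero function under the Mazur map.

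All three arguments use the Mazur map $M(t)=\mathrm{sgn}(t)|t|^{p/q}$. It satisfies $|M(s)-M(t)|^q\le C|s-t|^p$ but no reverse inequality, and the work on orbits compensates for this. We replace $M$ by an odd map from $\mathbb{R}$ to $\ell_q(\mathbb{Z})$ that satisfies both inequalities. The representation gets replaced by a countable multiple of itself, which is harmless for property $F\ell_q$. No decomposition into orbits, averaging, generating set or spectral gap is then needed.

The ingredients have the following sources. The first step, trivializing an $\ell_p$ cocycle in $\ell_q$, is taken from \cite{Cz}. Maps satisfying both inequalities are known as snowflake embeddings; see Assouad \cite{As} and, for $\ell_q$ targets, Albiac and Baudier \cite[Section~3]{AB}. Ours is a dyadic, odd variant of the Fourier embedding in \cite[Remark~5.10]{MN}. The idea of producing a cocycle whose $q$-norm determines the $p$-norm of a given one comes from \cite[Theorem~1]{MS}. There the new cocycle lives on a non-atomic measure space, so property $F\ell_q$ does not apply to it. What we add is the observation that, after the first step, an odd snowflake embedding carries out this idea within sequence spaces.

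\section{Preliminaries}

Throughout, $G$ is a discrete group and scalars are real. As in \cite{Cz}, the coordinates of a sequence $v$ are written $v[i]$. We use $\|v\|_p$ for arbitrary sequences, allowing the value $\infty$.

\subsection{Representations and cocycles}

An \emph{isometric representation} of $G$ on $\ell_p$ is a homomorphism $\pi$ from $G$ to the group of surjective linear isometries of $\ell_p$. A \emph{$\pi$-cocycle} is a map $b:G\to\ell_p$ with
$$b(gh)=\pi(g)b(h)+b(g)\qquad (g,h\in G).$$
It is a \emph{coboundary} if there is $v\in\ell_p$ such that $b(g)=\pi(g)v-v$ for all $g$. The affine isometric actions of $G$ are the actions $x\mapsto\pi(g)x+b(g)$ with $b$ a $\pi$-cocycle. Such an action has a fixed point precisely when $b$ is a coboundary, so we may use the following definition.

\begin{defi}
The group $G$ has property $F\ell_p$ if, for each isometric representation $\pi$ of $G$ on $\ell_p$, all $\pi$-cocycles are coboundaries.
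\end{defi}

\subsection{Isometries and bounded cocycles}

Only two classical facts are quoted in the proof.

\begin{thm}[Banach--Lamperti \cite{La}]\label{BL}
Let $1\le p<\infty$, $p\neq2$. The surjective linear isometries of $\ell_p$ are the signed permutations of the coordinates.
\end{thm}

Thus, for $p\neq 2$, an isometric representation on $\ell_p$ can be written as
\begin{equation}\label{perm}
(\pi(g)v)[i]=\epsilon_g(i)\,v[\sigma_g(i)],
\end{equation}
with signs $\epsilon_g(i)=\pm1$ and permutations $\sigma_g$ of $\mathbb{N}$. A signed permutation is determined by its effect on the basis vectors. Hence \eqref{perm} extends $\pi$ to a linear action on all of $\mathbb{R}^{\mathbb{N}}$, and this action restricts to an isometric representation on every $\ell_q$.

\begin{thm}[{\cite[Lemma~2.14]{BFGM}}]\label{bdd}
Let $1<p<\infty$. A cocycle $b$ of an isometric representation on $\ell_p$ is a coboundary if and only if $\sup_{g\in G}\|b(g)\|_p<\infty$.
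\end{thm}

Indeed, $\|\pi(g)v-v\|_p\le 2\|v\|_p$. Conversely, a bounded orbit in a uniformly convex Banach space has a unique circumcentre, and the action fixes it.

\section{Proof of Theorem \ref{main}}

\subsection{Construction of the embedding}

We need one elementary inequality, which is proved in Section~\ref{ineq}.

\begin{lemat}\label{sine}
For $0<p<q<\infty$ there are constants $A,B>0$ such that
$$A|s-t|^p\le\sum_{k\in\mathbb{Z}}2^{-kp}\,|\sin(2^ks)-\sin(2^kt)|^q\le B|s-t|^p\qquad(s,t\in\mathbb{R}).$$
\end{lemat}

Define $\Phi:\mathbb{R}^{\mathbb{N}}\to\mathbb{R}^{\mathbb{N}\times\mathbb{Z}}$ by
$$\Phi(x)[i,k]=2^{-kp/q}\sin(2^kx[i]).$$
Applying Lemma~\ref{sine} to each coordinate and summing over $i$ gives
\begin{equation}\label{snow}
A\|x-y\|_p^p\le\|\Phi(x)-\Phi(y)\|_q^q\le B\|x-y\|_p^p\qquad(x,y\in\mathbb{R}^{\mathbb{N}}).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

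Suppose that $G$ has property $F\ell_q$. Let $\pi$ be an isometric representation on $\ell_p$, written as in \eqref{perm}, and let $b$ be a $\pi$-cocycle. Since $\ell_p\subset\ell_q$, property $F\ell_q$ provides $v\in\ell_q$ with
$$b(g)=\pi(g)v-v\qquad(g\in G).$$

Let $G$ act on $\mathbb{R}^{\mathbb{N}\times\mathbb{Z}}$ by one copy of $\pi$ for each $k\in\mathbb{Z}$:
$$(\rho(g)w)[i,k]=\epsilon_g(i)\,w[\sigma_g(i),k].$$
This action restricts to an isometric representation on $\ell_q(\mathbb{N}\times\mathbb{Z})$. The sine is odd, so $\rho(g)\Phi(v)=\Phi(\pi(g)v)$. Put
$$c(g)=\rho(g)\Phi(v)-\Phi(v)=\Phi(\pi(g)v)-\Phi(v).$$
The first expression shows that $c$ satisfies the cocycle identity for $\rho$. The second, together with \eqref{snow}, shows that
\begin{equation}\label{comp}
A\|b(g)\|_p^p\le\|c(g)\|_q^q\le B\|b(g)\|_p^p\qquad(g\in G).
\end{equation}

By the right-hand inequality, $c$ takes values in $\ell_q(\mathbb{N}\times\mathbb{Z})$, which is linearly isometric to $\ell_q$. By property $F\ell_q$, it is a coboundary and hence bounded. By the left-hand inequality, $b$ is bounded in $\ell_p$. So $b$ is a coboundary in $\ell_p$, by Theorem~\ref{bdd}. \qed

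\subsection{Proof of Lemma \ref{sine}}\label{ineq}

Call the sum $D(s,t)$. The case $s=t$ is trivial, and by symmetry we may take $s>t$. Shifting $k$ by one gives $D(2s,2t)=2^pD(s,t)$, and $|s-t|^p$ scales in the same way. It therefore suffices to bound $D(s,t)$ above and below by positive constants when $1\le s-t\le2$.

For the upper bound, $|\sin(2^ks)-\sin(2^kt)|\le\min(2,2^{k+1})$, so
$$D(s,t)\le 2^q\sum_{k\ge0}2^{-kp}+2^q\sum_{k<0}2^{k(q-p)}.$$
Both series converge, because $0<p<q$.

For the lower bound, put $m=(s+t)/2$ and $d=(s-t)/2\in[\frac12,1]$, so that
$$\sin(2^ks)-\sin(2^kt)=2\cos(2^km)\sin(2^kd).$$
If $|\cos m|<\frac12$, then $\cos 2m=2\cos^2m-1<-\frac12$. Hence $|\cos(2^km)|\ge\frac12$ for some $k\in\{0,1\}$. For this $k$ we have $2^kd\in[\frac12,2]$, and so $\sin(2^kd)\ge\sin\frac12$. This single term gives $D(s,t)\ge2^{-p}(\sin\frac12)^q$. \qed

\medskip
The proof of Theorem~\ref{main} is now complete. The same argument reaches the exponent $p=1$ and non-discrete groups, both of which are also treated in \cite{LO}.

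\begin{rem}
For $p=1$ only the final appeal to Theorem~\ref{bdd} must be replaced. Let $R=\sup_g\|b(g)\|_1$, which is finite as before. By uniform convexity, the closed convex hull of $\pi(G)v$ in $\ell_q$ has a unique element $z$ of least norm, and $z$ is therefore $\pi$-invariant. The set $\{x\in\ell_q:\|x-v\|_1\le R\}$ is convex, is closed by Fatou's lemma, and contains $\pi(G)v$, so it contains $z$. Thus $v-z\in\ell_1$ and $b(g)=\pi(g)(v-z)-(v-z)$.
\end{rem}

\begin{rem}
Theorem~\ref{main} holds for continuous actions of any topological group. If $\pi$ is strongly continuous on $\ell_p$, then by \eqref{perm} each basis vector has an open stabilizer. Hence $\pi$ is strongly continuous on $\ell_q$, and so is $\rho$ on $\ell_q(\mathbb{N}\times\mathbb{Z})$. If $b$ is continuous in $\ell_p$, then $\|b(g)\|_q\le\|b(g)\|_p$ and \eqref{comp} show that $b$ and $c$ are continuous at the identity in the $q$-norm. Being cocycles, they are continuous everywhere, and the proof applies unchanged.
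\end{rem}

\end{document}
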